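\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Fac}{Fac}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\nil}{\varnothing}
\newcommand{\up}{\mathsf{up}}
\newcommand{\dn}{\mathsf{down}}

\title{The Gr\"atzer-Schmidt theorem for a single homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a form of the Gr\"atzer-Schmidt theorem in which the representing algebra is a compact space with one unary operation. Every nontrivial algebraic lattice with countably many compact elements is the lattice of all factors of a minimal homeomorphism of the Cantor set. Consequently,
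\begin{enumerate}
\item the lattices of zero-dimensional factors of dynamical systems are exactly the algebraic lattices with countably many compact elements;
\item every finite lattice is the lattice of all factors of a minimal subshift with decidable language;
\item every countable upper semilattice with $0$ is an initial segment of the subshifts ordered by factor maps; and
\item the nontrivial lattices of zero-dimensional factors of effectively closed minimal systems are exactly the c.e.\ presentable algebraic lattices.
\end{enumerate}
\end{abstract}
\tableofcontents

\section{Introduction}

Gr\"atzer and Schmidt \cite{GS} proved that the congruence lattices of algebras are, up to isomorphism, exactly the algebraic lattices. Two lines of work ask how simple the representing algebra can be. One measures its logical complexity, as in the study by Brodhead, Khan, Kjos-Hanssen, Lampe, Nguyen and Shore \cite{BKKLNS}. The other restricts its size or its operations. Here there are limits: no fixed similarity type suffices \cite{FLT}, although one binary operation often does \cite{Lampe}, and it has recently been announced that finite algebras do not represent all finite lattices \cite{OpenAI}.

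We show that one unary operation suffices for all algebraic lattices with countably many compact elements, once the algebra carries a compact topology. We also determine which lattices have effective representations of this kind. We do not take up the reverse-mathematical question of \cite{BKKLNS}.

A \emph{system} is a nonempty compact metrizable space $X$ with a homeomorphism $T$. It is \emph{minimal} if all orbits are dense. A \emph{congruence} is a closed equivalence relation $R$ on $X$ with $(T\times T)R=R$, and the system $X/R$ is a \emph{factor}. Let $\Fac(X)$ be the lattice of congruences under reverse inclusion, so that larger factors lie higher. Let $\Fac_0(X)$ consist of the congruences with zero-dimensional quotient. A \emph{factor map} is a continuous equivariant surjection. A \emph{subshift} is a system conjugate to a closed invariant set of bi-infinite words over a finite alphabet.

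\begin{theorem}\label{main}
The following are equivalent for a lattice $L$.
\begin{enumerate}
\item $L$ is algebraic and has countably many compact elements.
\item $L\cong\Fac_0(X)$ for some system $X$.
\item $L\cong\Fac(X)$ for a minimal system $X$ all of whose factors are zero-dimensional.
\end{enumerate}
In (3), the compact elements correspond to the factors that are subshifts. Moreover, $X$ can be chosen so that a factor map $X/R\to X/R'$ exists only when $R\subseteq R'$, and is then the natural projection followed by a power of $T$.
\end{theorem}

The case $|L|=2$ is the existence of prime minimal systems, which goes back to Furstenberg, Keynes and Shapiro \cite{FKS}. Control of factors through self-joinings was developed by Rudolph \cite{Rudolph} for measure preserving systems, and by del Junco \cite{dJ} and Weiss \cite{Weiss} for topological ones. Durand \cite{Durand} and Espinoza \cite{Espinoza} proved finiteness theorems for the subshift factors of low-complexity systems. We know of no earlier result that realizes arbitrary finite lattices as factor lattices of homeomorphisms.

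The last sentence of Theorem \ref{main} yields an analogue of the Lachlan-Lebeuf theorem on initial segments of the Turing degrees \cite{LL} (Corollary \ref{segments}). The effective version (Theorem \ref{effective}) parallels the local initial segment theorem of Kjos-Hanssen \cite{KH}. For another recent realization of all finite lattices, by models of arithmetic, see \cite{AQ}.

The proof borrows lattice tables and meet interpolants from the theory of initial segments (see \cite{SKH}), and the spacer argument from Chacon \cite{Chacon}. Random words were used to control factors in \cite{FRW}. Two further difficulties must be met. First, a finite table may carry unwanted invariant partitions. We remove them with a random code that preserves meets (Proposition \ref{code}). Second, a system built from blocks tends to have the position of the block boundaries as a factor common to all others. We prevent this by joining a block to a translate of itself through a chain of tables (Section \ref{stage}).

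We identify $n$ with $\{0,\dots,n-1\}$. An \emph{$n$-word} is a word over the alphabet $2^n$, viewed as $n$ parallel binary \emph{tracks}. Our systems are subsets of $(2^\omega)^\Z$ with $(Tx)(k)=x(k+1)$, and $x\res n$ is the restriction of $x$ to the tracks below $n$. We write $x\sim_c y$, and call $x,y$ \emph{$c$-related}, if they agree on every track in $c$. An $m$-word \emph{occurs} in $x$ if it is a subword of $x\res m$. A pair $(x,y)$ \emph{shows} $(u,v)$ if $u$ occurs in $x$ and $v$ occurs in $y$ at the same place.

\section{Finite lattice tables}

In this section $F$ is a family of subsets of $n$ that is closed under intersection and contains $\nil$ and $n$.

\subsection{Exact tables}

\begin{definition}
A \emph{table} is a nonempty finite set of $n$-words of one length. It is \emph{exact} for $F$ if for all $c,d\in F$, any two $(c\cap d)$-related members are joined by a path in the table whose consecutive members are $c$-related or $d$-related.
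\end{definition}

By induction, the same then holds for any finite list of members of $F$ in place of $c,d$. A product of exact tables, formed by concatenation, is exact, and its paths can be chosen to change one factor at each step. The next lemma is a form of the classical embedding of partition lattices into subgroup lattices.

\begin{lemma}\label{rearrange}
Let $B$ be an exact table and let $x$ be a finite sequence of members of $B$ in which every member appears. The table of all rearrangements of $x$ is exact.
\end{lemma}
\begin{proof}
Since $x$ may be replaced by any rearrangement, it suffices to join $x$ to $x\pi$ whenever $\pi$ is a permutation of the indices with $x\pi\sim_{c\cap d}x$. For $b\in F$, partition the indices $k$ according to the $\sim_b$-class of $x(k)$, and let $H_b$ be the group of permutations that preserve each class. As $B$ is exact and every member appears, the partition for $c\cap d$ is the join of those for $c$ and $d$. Hence $H_c\cup H_d$ generates $H_{c\cap d}$. Write $\pi=\pi_1\cdots\pi_r$ with each $\pi_s\in H_c\cup H_d$. If $\pi_s\in H_b$, then $x\pi_s\rho\sim_b x\rho$ for every permutation $\rho$. So $x,\ x\pi_r,\ x\pi_{r-1}\pi_r,\dots,x\pi$ is the required path.
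\end{proof}

\subsection{Exact tables contain exact codes}\label{codes}

Fix a track $i<n$ and put $D=\{c\in F\mid i\notin c\}$. Fix an exact table $B$ and, for each $c\in D$, members $u_c\sim_c v_c$ of $B$ that differ on track $i$. Put $\beta=|B|-2$.

Given $\ell\ge1$, let $W_c\subseteq B^{2\ell+\beta}$ consist of the sequences in which $u_c$ and $v_c$ appear $\ell$ times each and every other member of $B$ appears once. Let $W=\prod_{c\in D}W_c$. Choose any element $\dn\in W$, and obtain $\up\in W$ from it by interchanging $u_c$ and $v_c$ in the factor $W_c$, for every $c$.

For an exact table $V$ let $\Omega=V\times W\times W$. This is exact by Lemma \ref{rearrange}. The two factors $W_c$ of $\Omega$ are its \emph{registers of type $c$}. Elements $x,y\in\Omega$ \emph{clash} if, for some $c$, at some entry of a register of type $c$ one of them has $u_c$ and the other has $v_c$.

\begin{proposition}\label{code}
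Let $V$ be exact and $a^0,a^1\in V$. For all sufficiently large $\ell$ there is an exact table $C\subseteq\Omega$ such that:
\begin{enumerate}
\item $(a^0,\up,\dn)$ and $(a^1,\dn,\up)$ belong to $C$;
\item if $x\in C$, $c\in F$, and $a\in V$ is $c$-related to the $V$-entry of $x$, then some $y\in C$ with $y\sim_c x$ has $V$-entry $a$;
\item any two members of $C$ that differ on track $i$ clash.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $e$ be the least member of $F$ containing $i$, and write $[x]$ for the $\sim_e$-class of $x$ in $\Omega$. Call two distinct classes \emph{adjacent} if they have representatives that do not clash. We take $C$ to be a union of pairwise nonadjacent classes, which gives (3). Note that if $c\in F\setminus D$, then $e\subseteq c$, so anything $c$-related to a member of $C$ will be in $C$.

Call $x,y$ \emph{near} if they differ in at most $6\beta$ entries of each register, and \emph{far} otherwise. Elements that do not clash differ in at most $2\beta$ entries of each register, and elements of one class do not clash. Thus $x$ and $y$ are near whenever $[x]$ and $[y]$ are equal or adjacent. Let $\Delta$ be the maximal number of elements near a given one. It is bounded by a polynomial in $\ell$. Assume $2\ell>6\beta$, so that the two elements in (1) are far. We call their classes the \emph{end classes}.

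Suppose $x$ and $y$ are equal or far, and agree in a register $\rho$ of type $c$. A \emph{candidate} is a sequence $r$ obtained from their common content in $\rho$ by permuting the entries $u_c,v_c$ among themselves. Let $x[r]$ be $x$ with $r$ written in $\rho$, so $x[r]\sim_c x$. We arrange the following:
\begin{equation}\tag{$\ast$}
\text{for all such }x,y,\rho\text{ there is a candidate }r\text{ with }x[r]\in C\text{ and }y[r]\in C.
\end{equation}

Mark each class independently with probability $\theta=1/(4\Delta)$. Let $C$ be the union of the end classes and of those marked classes that are adjacent to no marked class and to no end class.

Fix $x,y,\rho$. There are $\binom{2\ell}{\ell}\ge2^\ell$ candidates. Let $N(r)$ be the set of classes equal or adjacent to $[x[r]]$ or $[y[r]]$. Then $|N(r)|\le2\Delta$, and each class lies in $N(r)$ for at most $2\Delta$ candidates. We can therefore choose greedily at least $(2^\ell-4\Delta)/(4\Delta^2)$ candidates whose sets $N(r)$ are pairwise disjoint and contain no end class.

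Since $x[r]$ and $y[r]$ are equal or far, their classes are not adjacent. So for a chosen $r$, both lie in $C$ if their classes are the only marked members of $N(r)$. These events are independent, and each has probability at least $\theta^2(1-\theta)^{2\Delta}\ge\theta^2/2$. The probability that none happens is at most
\[
\exp\bigl(-\theta^2(2^\ell-4\Delta)/(8\Delta^2)\bigr).
\]
The number of triples $(x,y,\rho)$ is only exponential in $\ell$. Hence for large $\ell$ some marking satisfies $(\ast)$. Fix one.

For (2), replace the $V$-entry of $x$ by $a$. If $c\notin D$, the result is in $C$. If $c\in D$, correct it in a register of type $c$, using $(\ast)$ for two equal elements.

It remains to prove exactness. Let $c\ne d$, and let $x,y\in C$ be $(c\cap d)$-related. Join them by a path in $\Omega$ with $c$-steps and $d$-steps, changing one factor at each step. If $c,d\notin D$, this path stays in $C$. So assume $d\in D$. For $w\in\Omega$ let $K(w)=\{w'\in C\mid w'\sim_d w\}$. This set is nonempty by $(\ast)$, any two of its members are $d$-related, and it is unchanged by a $d$-step. It thus suffices to join $K(w)$ to $K(w')$ within $C$ for each $c$-step from $w$ to $w'$.

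Choose a register $\rho$ of type $d$ in which $w$ and $w'$ agree. If $c\notin D$, choose $r$ with $w[r]\in C$. Then $w'[r]\sim_c w[r]$, so $w'[r]\in C$ and we are done. If $c\in D$, choose also a register of type $c$ in which $w$ and $w'$ agree, and obtain $w^*$ from $w$ by interchanging $u_c$ and $v_c$ there. Then $w^*$ is $c$-related to both $w$ and $w'$, is far from both, and agrees with both in $\rho$. Two applications of $(\ast)$ give a path
\[
w[r]\sim_c w^*[r]\sim_d w^*[r']\sim_c w'[r']
\]
in $C$ from $K(w)$ to $K(w')$.
\end{proof}

\section{Construction of a minimal system}

\subsection{Presenting the lattice}\label{presenting}

Let $L$ be an algebraic lattice with countably many compact elements and $|L|>1$. Choose nonzero compact elements $k_0,k_1,\dots$, with repetitions allowed, such that each element of $L$ is a join of some of them. A \emph{rule} is an implication
\[
i_1,\dots,i_r\Rightarrow j\qquad(r\ge1)\qquad\text{for which}\qquad k_j\le k_{i_1}\vee\dots\vee k_{i_r}.
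\]
Let $\cL$ be the family of subsets of $\omega$ closed under all rules. By compactness of the $k_i$, the map $a\mapsto\{i\mid k_i\le a\}$ is an isomorphism of $L$ with $(\cL,\subseteq)$.

Enumerate the rules. Let $F_n$ consist of the subsets of $n$ closed under those of the first $n$ rules that mention only numbers below $n$. Then $F_n$ is closed under intersection and contains $\nil$ and $n$. If $c\in F_n$ and $m\le n$, then $c\cap m\in F_m$. Also $I\in\cL$ iff $I\cap n\in F_n$ for all $n$. Fix a computable function $i(n)<n$, for $n\ge1$, that takes every value infinitely often.

At stage $n\ge1$ we have a table $A_n$ of $n$-words, called \emph{blocks}, of length $p_n$. We also have blocks $\alpha_n,\alpha'_n,\gamma_n$ and a nonempty $n$-word $\sigma_n$, the \emph{spacer}. They satisfy:
\begin{itemize}
\item[(I1)] $A_n$ is exact for $F_n$;
\item[(I2)] if $c\in F_n$ and $i\in n\setminus c$, then some two $c$-related blocks differ on track $i$;
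\item[(I3)] $\sigma_n\alpha_n=\alpha'_n\sigma_n$, and $|\sigma_n|$ is coprime to $p_n$.
\end{itemize}
We begin with $A_1=\{0,1\}$, $\alpha_1=\alpha'_1=\sigma_1=0$ and $\gamma_1=1$.

\subsection{One stage}\label{stage}

We describe stage $n$, omitting the subscript. The new blocks will consist of a periodic background with one irregularity, the kink. A chain of codes moves the kink by one period, while flags record the progress of the move.

\paragraph{Test words.}
Let $B=A^{|A|^2}$. For $c\in F_n$ choose $u_c,v_c\in B$ whose pairs of corresponding entries are exactly the $c$-related pairs of blocks. Then $u_c\sim_c v_c$, and by (I2) they differ on every track in $n\setminus c$. Both $(u_c,v_c)$ and $(v_c,u_c)$ show every $c$-related pair of blocks.

\paragraph{The background.}
Let $U$ be a concatenation of all members of $B$, and put $g=U\gamma\alpha^s$. Choose $s$ so that the number $N$ of blocks in $g$ is a prime greater than $|\sigma|$ and $s\ge N/2+1$. Put $G=|g|=Np$, and note that $|u_c|\le G/2$. Let $z$ be the periodic bi-infinite word with a copy of $g$ beginning at each multiple of $G$. Let $S$ denote translation by $G$ to the right.

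\paragraph{The kink.}
As $|\sigma|$ is coprime to $G$, there is $h=\sigma^j$ with $j\ge1$ and $|h|\equiv1\pmod G$. By (I3), $hg$ can be turned into $gh$ by $j+1$ moves:
\begin{multline*}
\sigma^jg\ \to\ \sigma^j\alpha^N=\sigma^{j-1}(\alpha')^N\sigma\ \to\ \sigma^{j-1}\alpha^N\sigma\ \to\ \cdots\\
\to\ \sigma\alpha^N\sigma^{j-1}=(\alpha')^N\sigma^j\ \to\ g\sigma^j.
\end{multline*}
Each move replaces one member of $A^N$ by another, within a concatenation of blocks and spacers.

Let $\kappa_0=\cdots gg\,h\,gg\cdots$, with $h$ beginning at position $0$. It equals $z(k)$ for $k<0$ and $z(k-1)$ for $k\ge|h|$. Put $M=2(j+1)\ge4$. For $1\le t\le M$, let $\kappa_t=\kappa_{t-1}$ if $t$ is odd, and obtain $\kappa_t$ from $\kappa_{t-1}$ by the next move if $t$ is even. Then $\kappa_M=S\kappa_0$. Extend to all $t\in\Z$ by $\kappa_{t+M}=S\kappa_t$.

For each $1\le t\le M$ apply Proposition \ref{code} with $i=i(n)$. For even $t$ take $V=A^N$, with $a^0,a^1$ the words removed and inserted by the move. For odd $t$ let $V$ contain only the empty word. Use the same $\ell\ge2$, $W$ and $\dn$ for all $t$. Regard members of $W$ as sequences of $\nu$ members of $B$, ordered so that the first and last entries of $\dn$ are entries $u_\nil$ of the factor $W_\nil$.

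\paragraph{Flags and zones.}
A \emph{flag} consists of $\nu$ consecutive copies of $g$ to the right of the kink. In the $k$th copy we single out a \emph{slot}: the occurrence of $\dn(k)$ among the factors of $U$. We may write any member of $W$ into the slots. Writing $\dn$ changes nothing, and a flag containing $\up$ is \emph{raised}. A raised flag has $v_\nil$ in its first and last slots, where the background has $u_\nil$.

Choose $q$ with $qG\ge|h|+3G$, and a multiple $\lambda$ of $G$ with $\lambda\ge|h|+(\nu+q+1)G$. For $0\le t<M$ let flag $t$ begin at $|h|+100\lambda(t+1)$. In general let flag $t+M$ be the translate of flag $t$ by $G$.

The \emph{zones} are the \emph{kink zone} $[0,\lambda)$ and the $M$ intervals of length $\lambda$ that begin where flags $0,\dots,M-1$ begin. They are at least $99\lambda$ apart. The moves for $1\le t\le qM$ take place in the kink zone. The flags $0,\dots,qM+1$ lie in the other zones, two of them in the same zone iff their numbers are congruent modulo $M$.

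\paragraph{Links.}
Let $w_t$ be $\kappa_t$ with flags $t$ and $t+1$ raised. For $1\le t\le M$ define the \emph{link} $C_t$ as follows. Given $(a,r,r')$ in the table supplied by Proposition \ref{code}, start from $w_t$ and write $a$ at the place of the move, $r$ in flag $t-1$, and $r'$ in flag $t+1$. These are the \emph{active places} of $C_t$. Put $C_{t+M}=SC_t$ for all $t$.

Each link is a copy of an exact table. The link $C_t$ contains $w_{t-1}$ and $w_t$, and flag $t$ is raised in all its members. Consecutive links have disjoint active places, since only one of them involves a move and their active flags have opposite parities.

\paragraph{The new blocks.}
Let $H=[-100\lambda,\ |h|+100\lambda(M+2))$, and let $A'=A'_n$ consist of the restrictions to $H$ of the members of $C_1\cup\dots\cup C_{qM}$. Each word of $A'$ is a concatenation of blocks and spacers, and it begins and ends with $gg$. Let $A_{n+1}$ consist of the words of $A'$ with track $n$ added, constantly $0$ or constantly $1$. Finally put
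\[
\alpha_{n+1}=w_0|_H,\qquad\alpha'_{n+1}=w_M|_H,\qquad\gamma_{n+1}=w_1|_H,\qquad\sigma_{n+1}=g,
\]
each with track $n$ equal to $0$. Property (I3) holds because $w_M=Sw_0$ and $|H|\equiv1\pmod G$. We record two further facts.
\begin{itemize}
\item[(P1)] On the interval $[|h|,qG)$, of length at least $3G$, we have $w_0(k)=z(k-1)$ and $w_{qM}(k)=z(k)$.
\item[(P2)] In the last slot of flag $2$, the pair $(\gamma_{n+1},\alpha_{n+1})$ shows $(v_\nil,u_\nil)$. To the right of that slot the two blocks are identical.
\end{itemize}

\begin{lemma}\label{links}
Let $\xi\in C_t$ with $1\le t\le qM$. Let $\eta\in C_{t'}$ be a translate of a member of $C_1\cup\dots\cup C_{qM}$ by a multiple of $G$ of absolute value at most $6\lambda$. Suppose $(\xi,\eta)$ does not show $(v_\nil,u_\nil)$. Then $|t-t'|\le1$, and:
\begin{enumerate}
\item if $t\ne t'$ and $\xi\sim_c\eta$, then both are $c$-related to a common member of $C_t$ and $C_{t'}$;
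\item if $\xi,\eta$ differ on track $i(n)$, they show $(u_c,v_c)$ or $(v_c,u_c)$ for some $c\in F_n$ with $i(n)\notin c$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the zone containing flag $t$, the word $\eta$ agrees with the background, except possibly in one flag $t''\in\{t'-1,t',t'+1\}$ with $t''\equiv t\pmod M$. If there is no such flag, or if $t''\ne t$, then $\eta$ leaves the first or the last copy of $g$ in flag $t$ untouched. There $(\xi,\eta)$ shows $(v_\nil,u_\nil)$. Hence $t''=t$ and $|t-t'|\le1$.

If $t=t'$, then (2) is Proposition \ref{code}(3). Otherwise let $w=w_{\min(t,t')}$, which lies in both links. On the active places of $C_t$ the pair $(\xi,\eta)$ coincides with $(\xi,w)$. On those of $C_{t'}$ it coincides with $(w,\eta)$. Elsewhere all three words agree. This gives (1), and (2) follows from Proposition \ref{code}(3) applied to $(\xi,w)$ or $(w,\eta)$.
\end{proof}

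We can now verify (I1). Suppose $c,d\in F_n$ and $\xi,\eta\in A'$ are $(c\cap d)$-related. If $c\cap d=\nil$, they are joined by a path because each link is exact and consecutive links meet. If $c\cap d\ne\nil$, they cannot show $(v_\nil,u_\nil)$, since those words differ on every track. Lemma \ref{links} then reduces the problem to paths within single links. So $A'$ is exact for $F_n$. Adding the new track multiplies $A'$ by a two-element table, so $A_{n+1}$ is exact for $F_{n+1}$.

Paths in $A_n$ lift to $A_{n+1}$. Suppose $a_{s-1}\sim_{c_s\cap n}a_s$ for $1\le s\le r$, where $c_s\in F_{n+1}$. By Proposition \ref{code}(2), first for $c=\nil$ and then for the sets $c_s\cap n$, there are $b_0,\dots,b_r\in C_2$ with $b_{s-1}\sim_{c_s\cap n}b_s$ such that the $V$-entry of $b_s$ begins with $a_s$. Restrict them to $H$ and add a zero track. In particular (I2) holds at stage $n+1$ for $i<n$, and for $i=n$ it is immediate. This completes the stage.

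\subsection{The limit is minimal}

Let $X_n$ be the set of $x\in(2^\omega)^\Z$ such that $x\res n$ is a bi-infinite concatenation of blocks from $A_n$ and copies of $\sigma_n$. These sets are nonempty, closed, invariant and decreasing. Put $X=\bigcap_nX_n$.

For $x\in X$, the word $x\res n$ is a concatenation of words from $A'_n$ and copies of $g_n$. Fix such a parsing. The \emph{zones of $x$} at stage $n$ are the zones of the words from $A'_n$ in it. They are at least $99\lambda_n$ apart. Outside them we have $x\res n(k)=z_n(k+\varphi)$ for a \emph{phase} $\varphi\in\Z/G_n\Z$. The phase is constant between consecutive kink zones and decreases by $1$ across each.

\begin{lemma}\label{minimal}
Every $n$-word of length at most $G_n$ that occurs in a point of $X$ occurs in a word of $A'_n$. Every word that occurs in a point of $X$ occurs in $g_n$ for all large $n$. The system $X$ is minimal.
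\end{lemma}
\begin{proof}
The first statement follows from the parsing, as the words of $A'_n$ begin and end with $g_ng_n$. The second follows since every word of $A'_n$ occurs in $g_{n+1}$ and $G_n$ increases strictly. Finally, each $g_n$ occurs with bounded gaps in every point of $X$.
\end{proof}

\begin{lemma}\label{lift}
Let $a_0,\dots,a_r\in A_m$.
\begin{enumerate}
\item Let $n\ge m$, $c_s\in F_n$ and $a_{s-1}\sim_{c_s\cap m}a_s$. Then there are $b_s\in A_n$ with $b_{s-1}\sim_{c_s}b_s$ such that $a_s$ occurs in $b_s$ at a place independent of $s$.
\item Let $I_s\in\cL$ and $a_{s-1}\sim_{I_s\cap m}a_s$. Then there are $x_s\in X$ with $x_{s-1}\sim_{I_s}x_s$ such that $a_s$ occurs in $x_s$ at a place independent of $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Iterate the lifting of paths. Each lifting adds a track and extends the words in both directions. For (2), take the unions. They lie in $X$ because each $X_n$ is closed.
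\end{proof}

\section{Congruences of the system}

An \emph{$r$-cylinder} is a set of points of $X$ with a prescribed restriction to the tracks below $r$ and the positions $[-r,r]$. We call that restriction a \emph{window of radius $r$}. In this section $f$ and $f'$ are continuous maps from $X$ to a metric space.

\subsection{Continuous functions detect the phase}

\begin{lemma}\label{aperiodic}
If $f\circ T^\delta=f$ for some $\delta\ne0$, then $f$ is constant.
\end{lemma}
\begin{proof}
By minimality $f$ takes finitely many values, so it is constant on $r$-cylinders for some $r$. Let $\delta_0$ be the least period of $k\mapsto f(T^kx)$, for a fixed $x$. Take $n\ge r$ with $G_n>\delta_0+2r$. The point $x$ contains two copies of $g_n$ at distance $G_n$, and two at distance $G_n+|h_n|$. Both distances are therefore multiples of $\delta_0$. They are coprime, so $\delta_0=1$ and $f$ is constant.
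\end{proof}

\begin{lemma}\label{gap}
Let $f$ be nonconstant. There is $\varepsilon>0$ such that for each sufficiently large $r$, and all $n$ sufficiently large in terms of $r$, the pair $(u_\nil,v_\nil)$ of stage $n$ shows the windows of two $r$-cylinders whose images under $f$ are more than $\varepsilon$ apart.
\end{lemma}
\begin{proof}
Choose $x$ and $\varepsilon>0$ with $f(x)$ and $f(Tx)$ more than $3\varepsilon$ apart. For large $r$, the map $f$ varies by less than $\varepsilon$ on each $r$-cylinder. Take the cylinders of $x$ and $Tx$. By Lemma \ref{minimal} and (P1), for large $n$ their windows are shown by a pair of blocks of $A_n$. The pair $(u_\nil,v_\nil)$ shows all pairs of blocks.
\end{proof}

\begin{proposition}\label{phase}
Let $f,f'$ be nonconstant. The following holds for all sufficiently large $n$. Suppose $x,y\in X$ satisfy $f(T^kx)=f'(T^ky)$ for all $k$. Suppose also that on some interval of length $3G_n$,
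\[
x\res n(k)=z_n(k+\varphi),\qquad y\res n(k)=z_n(k+\varphi+\delta),\qquad|\delta|\le G_n/2.
\]
Then $f=f'\circ T^\delta$.
\end{proposition}
\begin{proof}
We first bound $\delta$ independently of $n,x,y$. Take $\varepsilon$ and $r$ as in Lemma \ref{gap} for $f$, with $r$ so large that $f'$ varies by less than $\varepsilon$ on $r$-cylinders. Suppose
\[
G_{m-1}/2<\delta\le G_m/2,
\]
where $m\le n$ is so large that the lemma applies at stage $m-1$.

The final segment $\gamma_m\alpha_m^s$ of $g_m$ occurs in $z_n$. By (P2), $\gamma_m$ and $\alpha_m$ show the pair $(v_\nil,u_\nil)$ of stage $m-1$ in a certain slot and agree to its right. So there is a position $k$ of $z_n$ with the following properties. The window of radius $r$ at $k$ lies in that slot of $\gamma_m$. It and the window at $k'=k+p_m$, which lies in the same slot of the next block $\alpha_m$, define cylinders whose $f$-images are more than $\varepsilon$ apart.

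The slot has length at most $G_{m-1}/2<\delta$, and $\delta\le(s-1)p_m$. Hence the windows at $k+\delta$ and $k'+\delta$ lie at the same place in $\gamma_m\alpha_m^{s-1}$ and $\alpha_m^s$ respectively, to the right of the slot. They are therefore equal.

Choose $k_1,k_2$ in the middle third of the given interval with $k_1+\varphi\equiv k$ and $k_2+\varphi\equiv k'$ modulo $G_n$. Then $f(T^{k_1}x)$ and $f(T^{k_2}x)$ are more than $\varepsilon$ apart, whereas $T^{k_1}y$ and $T^{k_2}y$ lie in one $r$-cylinder. This is a contradiction. Thus $\delta$ is bounded above. Interchanging $(f,x)$ and $(f',y)$ bounds it below.

Only finitely many values of $\delta$ remain. For each one with $f\ne f'\circ T^\delta$, choose $x_0$ and $r$ such that the $f$-image of the $r$-cylinder of $x_0$ is disjoint from the $f'$-image of the $r$-cylinder of $T^\delta x_0$. For large $n$, the window of $x_0$ of radius $r+|\delta|$ occurs in $g_n$. This excludes that value of $\delta$.
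\end{proof}

\subsection{Congruent points are aligned}

\begin{proposition}\label{aligned}
Let $f$ be nonconstant. For all sufficiently large $n$, and all $x,y\in X$ with $f(T^kx)=f(T^ky)$ for every $k$, the following hold.
\begin{enumerate}
\item If $x$ and $y$ differ on track $i(n)$, they show a pair $(u_c,v_c)$ or $(v_c,u_c)$ of stage $n$ with $i(n)\notin c$.
\item If $c\in F_n$ and $x\sim_c y$, then every pair of $n$-words of length at most $G_n$ shown by $(x,y)$ is shown by a $c$-related pair of words of $A'_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $n$ large and omit it as a subscript. By Proposition \ref{phase} and Lemma \ref{aperiodic}, $x$ and $y$ have the same phase on every interval of length $3G$ that meets no zone of either. By Lemma \ref{gap}, they show neither $(u_\nil,v_\nil)$ nor $(v_\nil,u_\nil)$.

\begin{claim}
Suppose $x\res n$ and $y\res n$ differ at a position $k_0$. After a translation, and possibly interchanging $x$ and $y$, there are $\xi,\eta$ as in Lemma \ref{links} such that $x\res n=\xi$ and $y\res n=\eta$ at all positions within $G$ of $k_0$ or of a position where $\xi$ and $\eta$ differ.
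\end{claim}
\begin{proof}
The interval $[k_0,k_0+3G)$ meets a zone, say of $x$, since otherwise the phases would agree on it. Translate so that the word of $A'$ containing this zone occupies $H$, and let $\xi$ be the corresponding member of a link.

At most one zone of $y$ meets $[-5\lambda,6\lambda)$. So each of $[-5\lambda,0)$ and $[\lambda,6\lambda)$ contains an interval of length $\lambda\ge3G$ that meets no zone of $x$ or $y$. The phases of $x$ and $y$ agree on both intervals, and the phase of $x$ changes between them. Hence $y$ has a kink zone $[\delta,\delta+\lambda)$ between them, with $|\delta|\le6\lambda$. On the left interval the phases are $0$ and $-\delta$, so $G$ divides $\delta$.

Let $\eta$ be the corresponding translate of a member of a link, so that $y\res n=\eta$ on $H+\delta$. The words $\xi$ and $\eta$ agree at all positions more than $6\lambda$ from the zones in $H$. The interval $H\cap(H+\delta)$ contains all positions within $90\lambda$ of those zones. This gives the stated agreement. In particular, any pair of distinct words of length at most $G$ shown by $(\xi,\eta)$ is shown by $(x,y)$. So $(\xi,\eta)$ does not show $(v_\nil,u_\nil)$.
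\end{proof}

For (1), apply the claim at a position where track $i(n)$ differs, and use Lemma \ref{links}(2).

For (2), if the two words are equal, use Lemma \ref{minimal}. Otherwise apply the claim at a position where they differ. Then $(\xi,\eta)$ shows the two words and $\xi\sim_c\eta$. By Lemma \ref{links}, $\xi$ and $\eta$ lie in the same link or in consecutive links. After applying a power of $S$ to both, they lie in $C_1\cup\dots\cup C_{M+1}$. They then differ only inside the zones, so their restrictions to $H$ still show the two words.
\end{proof}

\subsection{Every congruence is given by a set of tracks}

For $I\in\cL$, let $\pi_I$ be the restriction to the tracks in $I$, and let $E_I=\{(x,y)\in X^2\mid x\sim_I y\}$ be its kernel. By (I2) and Lemma \ref{lift}(2), for each $i\notin I$ some pair in $E_I$ differs on track $i$. Thus
\[
E_I\subseteq E_J\quad\Longleftrightarrow\quad J\subseteq I,
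\]
and $\pi_I$ is nonconstant when $I\ne\nil$.

\begin{lemma}\label{contain}
Let $R$ be a congruence and $I\in\cL$. Suppose that for every $m$, each $(I\cap m)$-related pair of blocks of $A_m$ is shown by some pair in $R$. Then $E_I\subseteq R$.
\end{lemma}
\begin{proof}
Since $R$ is closed and invariant, it contains each pair all of whose finite windows are shown by such pairs of blocks. If $I\ne\nil$, every pair in $E_I$ has this property, by Proposition \ref{aligned}(2) with $f=\pi_I$. If $I=\nil$, every pair $(x,Tx)$ has this property, by (P1) and Lemma \ref{minimal}. Then $R=X^2$ by minimality.
\end{proof}

\begin{theorem}\label{all}
Every congruence of $X$ is $E_I$ for some $I\in\cL$.
\end{theorem}
\begin{proof}
Let $R$ be a congruence. We may assume $R\ne X^2=E_\nil$. Put
\[
\mathcal F=\{I\in\cL\mid E_I\subseteq R\},\qquad I_0=\bigcap\mathcal F.
\]
Here $\omega\in\mathcal F$ and $I_0\in\cL$. We show that $R=E_{I_0}$.

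Fix $m$, and choose $I_1,\dots,I_r\in\mathcal F$ whose intersection agrees with $I_0$ below $m$. By (I1), any two $(I_0\cap m)$-related blocks of $A_m$ are joined by a path each step of which is $(I_s\cap m)$-related for some $s$. By Lemma \ref{lift}(2), this path lifts to a path in $X$ with steps in the relations $E_{I_s}$. Its endpoints form a pair in $R$ that shows the two blocks. So $E_{I_0}\subseteq R$ by Lemma \ref{contain}.

Conversely, suppose $(x,y)\in R$ and $x,y$ differ on track $i$. We must show $i\notin I_0$. Apply Proposition \ref{aligned}(1) to the quotient map $X\to X/R$, whose range is metrizable. For infinitely many $n$ we obtain $c_n\in F_n$ with $i\notin c_n$ such that $(x,y)$ shows every $c_n$-related pair of blocks of $A_n$.

Pass to a subsequence along which $c_n$ converges in $2^\omega$ to a set $I$. Then $I\in\cL$ and $i\notin I$. Given $m$, choose $n\ge m$ in the subsequence with $c_n\cap m=I\cap m$. By Lemma \ref{lift}(1), $(x,y)$ shows every $(I\cap m)$-related pair of blocks of $A_m$. Hence $I\in\mathcal F$ by Lemma \ref{contain}, and so $i\notin I_0$.
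\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Stone duality, $\Fac_0$ of any system is the lattice of subalgebras of its countable Boolean algebra of clopen sets that are invariant under $T$ and $T^{-1}$. This lattice is algebraic. Its compact elements are the subalgebras generated by the translates of a finite clopen partition. There are countably many of these, and they correspond to the subshift factors. This proves (2)$\Rightarrow$(1) and the statement about compact elements. The implication (3)$\Rightarrow$(2) is trivial.

Assume (1). If $|L|=1$, use the one-point system. Otherwise construct $X$ as above. By Theorem \ref{all}, $I\mapsto E_I$ is an isomorphism of $\cL\cong L$ with $\Fac(X)$. Each factor $X/E_I\cong\pi_I(X)$ is zero-dimensional. By Lemmas \ref{minimal} and \ref{aperiodic}, $X$ is minimal and infinite, hence a Cantor set.

Finally, let $\psi\colon\pi_I(X)\to\pi_J(X)$ be a factor map. We may assume $J\ne\nil$. Then $f=\psi\circ\pi_I$ and $f'=\pi_J$ are nonconstant. Choose $x,y$ with $f(x)=f'(y)$, so that $f(T^kx)=f'(T^ky)$ for all $k$. At every stage $n$, some interval of length $3G_n$ meets no zone of $x$ or $y$. Proposition \ref{phase} gives $\psi\circ\pi_I=\pi_J\circ T^\delta$ for some $\delta$. Thus $E_I\subseteq E_J$, and $\psi$ is the natural projection followed by $T^\delta$.
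\end{proof}

\subsection{Initial segments of the subshifts}

Write $Y\preceq Y'$ if there is a factor map from $Y'$ onto $Y$. Identifying subshifts that are factors of each other gives a partial order.

\begin{corollary}\label{segments}
Every countable upper semilattice $K$ with $0$ is isomorphic to an initial segment of this partial order, consisting of classes of minimal subshifts.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} to the ideal lattice of $K$, whose compact elements form a copy of $K$. The subshift factors of $X$ are minimal and form a downward closed family. By the last sentence of the theorem, $\preceq$ orders them as $K$.
\end{proof}

\section{Computability-theoretic analysis of factor lattices}

\begin{definition}
An algebraic lattice with more than one element is \emph{c.e.\ presentable} if the sequence $k_0,k_1,\dots$ of Section \ref{presenting} can be chosen so that the set of rules is computably enumerable. A system is \emph{effectively closed} if it is a shift-invariant $\Pi^0_1$ subset of $(2^\omega)^\Z$.
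\end{definition}

\begin{theorem}\label{effective}
The following are equivalent for a lattice $L$ with more than one element.
\begin{enumerate}
\item $L$ is algebraic and c.e.\ presentable.
\item $L\cong\Fac_0(X)$ for an effectively closed minimal system $X$.
\item $L\cong\Fac(X)$ for an effectively closed minimal system $X$ all of whose factors are zero-dimensional.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). A computable enumeration of the rules makes the sequence $F_n$ computable. Every choice at stage $n$, including that of $\ell$ and of the tables in Proposition \ref{code}, is a choice of a finite object with decidable properties, and can be made by search. So the sets $X_n$ are uniformly $\Pi^0_1$, and (3) follows. Clearly (3) implies (2).

Assume (2), and let $P$ range over the clopen subsets of $(2^\omega)^\Z$. The condition $P\cap X=\nil$ is c.e.\ by compactness. By minimality, $P\cap X\ne\nil$ iff finitely many translates of $P$ cover $X$, which is also c.e. So the condition is decidable, as is well known. We can therefore list computably the sets $P_0,P_1,\dots$ whose trace on $X$ is neither empty nor all of $X$.

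Let $k_i$ be the invariant subalgebra generated by $P_i\cap X$. These are nonzero compact elements of $\Fac_0(X)$, and every element is a join of some of them. We have $k_j\le k_{i_1}\vee\dots\vee k_{i_r}$ iff $P_j$ agrees on $X$ with some Boolean combination of translates of $P_{i_1},\dots,P_{i_r}$. This is a c.e.\ condition, so (1) holds.
\end{proof}

\begin{corollary}
Every finite lattice is the lattice of all factors of a minimal subshift with decidable language.
\end{corollary}
\begin{proof}
A nontrivial finite lattice is c.e.\ presentable, and its greatest element is compact. So the system $X$ of Theorem \ref{effective}(3) is conjugate to its restriction to finitely many tracks. The language of that restriction is decidable by the preceding proof.
\end{proof}

Our results concern topological factors, and they classify only the lattices of zero-dimensional ones. Two problems remain.

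\begin{question}
Which countable complete lattices that are not algebraic have the form $\Fac(X)$? Such an $X$ must have a factor of positive dimension.
\end{question}

\begin{question}
Is every finite lattice the lattice of invariant sub-$\sigma$-algebras of an ergodic measure preserving transformation?
\end{question}

\end{document}
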